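\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rea}{{\mathbb R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short construction of rigidity expander graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lew, Nevo, Peled and Raz proved that for all $d\ge1$ and $k\ge 2d+1$ there are arbitrarily large $k$-regular graphs whose $d$-dimensional algebraic connectivity is bounded away from zero. We give a one-page proof of this theorem. A single construction covers all $d$ and $k$, and its spectral gap is estimated directly from the quadratic form. The resulting bound is $1/(12d+2)$, whereas the original argument gives order $1/d^2$ for $k=2d+1$. As a separate result, we show that a related construction works for $k=2d$ when $d\ge2$, contrary to a conjecture of Jord\'an and Tanigawa.
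\end{abstract}

\section{Introduction}

Expanders are graphs that are sparse and yet well connected, in the sense that their Laplacian has a large spectral gap (see \cite{HLW}). Connectivity is the one-dimensional case of rigidity, and Jord\'an and Tanigawa \cite{JT} defined a spectral gap that measures rigidity in any dimension. This note is about regular graphs of small degree for which this gap stays bounded away from zero.

Let $G=(V,E)$ be a finite simple graph and let $p:V\to\Rea^d$ be a map, not necessarily injective, whose image affinely spans $\Rea^d$. Write $d_{uv}$ for the unit vector in the direction of $p(u)-p(v)$, with $d_{uv}=0$ if $p(u)=p(v)$. The \emph{rigidity matrix} $R(G,p)$ has one column $(1_u-1_v)\otimes d_{uv}\in\Rea^{d|V|}$ for each edge $\{u,v\}$, and the \emph{stiffness matrix} is $L(G,p)=R(G,p)R(G,p)^T$. With eigenvalues listed as $\lambda_1\le\lambda_2\le\cdots$, the \emph{$d$-dimensional algebraic connectivity} of $G$ is
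\[
a_d(G)=\sup_p\ \lambda_{\binom{d+1}{2}+1}(L(G,p)).
\]
The first $\binom{d+1}{2}$ eigenvalues are skipped because translations and rotations force them to vanish. For $d=1$ one recovers $a(G)$, the second smallest eigenvalue of the Laplacian of $G$.

\begin{definition}[\cite{LNPR}]
Graphs $G_1,G_2,\ldots$ of increasing size form a \emph{family of $d$-rigidity expander graphs} if $\inf_n a_d(G_n)>0$.
\end{definition}

Our purpose is to give a short proof of the main theorem of Lew, Nevo, Peled and Raz.

\begin{theorem}[{\cite[Theorem 1.2]{LNPR}}]\label{thm:main}
For all integers $d\ge1$ and $k\ge2d+1$ there is an infinite family of $k$-regular $d$-rigidity expander graphs.
\end{theorem}

The proof in \cite{LNPR} has two main components. The first is a lower bound on $a_d(G)$ in terms of a partition of $V$ into $d$ parts, obtained from a limit of the matrices $R^TR$ along a degenerating sequence of maps $p$. The second is an estimate for the spectral gap of a subdivided graph, obtained from the normalized Laplacians of iterated subdivisions. Applied to cubic bipartite expanders, these settle the case $k=2d+1$, and Dirac's theorem then gives larger $k$.

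We also start from a bipartite expander, but we use neither component. Let $H$ be an $r$-regular bipartite graph with $n$ vertices on each side. The vertices of the graph $G_d(H)$ are the triples $(i,j,v)$, where $i,j\in\{0,\ldots,d\}$ are distinct and $v\in[n]$. Put $B_{ij}=\{(i,j,v):v\in[n]\}$. There are two kinds of edges:
\begin{enumerate}
\item[(E1)] for all $i<j$, a copy of $H$ with sides $B_{ij}$ and $B_{ji}$;
\item[(E2)] for all distinct $i,j,l$ and all $v$, an edge joining $(i,j,v)$ to $(j,l,v)$.
\end{enumerate}

\begin{theorem}\label{thm:construction}
For every $d\ge1$ and every $r$-regular bipartite graph $H$ with $r\ge1$, the graph $G_d(H)$ is $(r+2d-2)$-regular, and
\[
a_d(G_d(H))\ge\frac{a(H)}{2\,(a(H)+d)}.
\]
\end{theorem}

Theorem \ref{thm:main} follows by taking $r=k-2d+2\ge3$. The point of the construction is that it uses leaves where \cite{LNPR} uses subdivisions. If $(i,j,v)$ is placed at the $i$-th vertex of a regular simplex, then the graph lying along each edge of the simplex is $H$ with $d-1$ leaves attached to every vertex. The cost of a leaf is found by completing a square.

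Several ideas are taken from earlier work. From \cite{LNPR} we keep the plan of putting an expander on each pair of parts, and of cutting each part into $d$ blocks that take turns in carrying the higher degrees. Partitions into $d+1$ parts in which every pair of parts spans a connected bipartite graph are the type~II strong rigid partitions of Krivelevich, Lew and Michaeli \cite{KLM}, who proved a bound on $a_d$ for rigid partitions by extending the method of \cite{LNPR}. The last step of our proof is a direct argument for the case of their bound that is relevant here. The placement on a simplex was used for Tur\'an graphs in \cite{JT,LNPR0}. Rule (E2) is the adjacency rule of the Kautz digraph \cite{Kautz} with its $2$-cycles removed. A graph with equally many leaves attached to all its vertices is a corona, and the Laplacian spectra of coronas are known \cite{BPS}. None of these results is needed below.

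It was conjectured that the degree $2d+1$ in Theorem \ref{thm:main} is best possible, by Jord\'an and Tanigawa for $d=2$ \cite[Conjecture 2]{JT} and in \cite[Conjecture 6.2]{LNPR0} for all $d$. Applying rule (E2) to $d+2$ points, we find that this holds only for $d=1$.

\begin{theorem}\label{thm:2d}
For every $d\ge2$ there is an infinite family of $2d$-regular $d$-rigidity expander graphs.
\end{theorem}

This degree is optimal, since $a_d(G)>0$ requires $|E|\ge d|V|-\binom{d+1}{2}$.

Section \ref{sec:prelims} collects the standard facts that we use. Theorems \ref{thm:construction} and \ref{thm:main} are proved in Section \ref{sec:main}. Section \ref{sec:2d} proves Theorem \ref{thm:2d}, and plays no part in the proof of Theorem \ref{thm:main}. Section \ref{sec:concluding} lists some questions.

\section{Preliminaries}\label{sec:prelims}

We regard $x\in\Rea^{d|V|}$ as a map $V\to\Rea^d$. By the definition of the stiffness matrix,
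\begin{equation}\label{eq:form}
x^TL(G,p)x=\|R(G,p)^Tx\|^2=\sum_{\{u,v\}\in E}\ip{x(u)-x(v)}{d_{uv}}^2.
\end{equation}
By the Courant--Fischer theorem, $a_d(G)\ge c$ as soon as, for some $p$, this form is at least $c\|x\|^2$ on a subspace defined by $\binom{d+1}{2}$ linear equations. For a graph $H$ and a real function $f$ on its vertices with sum zero, we have
\begin{equation}\label{eq:poincare}
\sum_{\{u,v\}\in E(H)}(f(u)-f(v))^2\ge a(H)\sum_{u\in V(H)}f(u)^2.
\end{equation}

Throughout, $q_0,\ldots,q_d\in\Rea^d$ are the vertices of a regular simplex with edges of length $1$.

\begin{lemma}\label{lemma:simplex}
For every $i$ and every $y\in\Rea^d$, we have $\sum_{j\ne i}\ip{y}{q_i-q_j}^2\ge\frac12\|y\|^2$.
\end{lemma}
\begin{proof}
The sum equals $y^TM^TMy$, where $M$ is the $d\times d$ matrix with rows $q_i-q_j$, $j\neq i$. As $M$ is square, $M^TM$ has the same eigenvalues as $MM^T=\frac12(I+J)$, where $J$ is the all-ones matrix. These are at least $\frac12$.
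\end{proof}

The only outside input to Theorem \ref{thm:main} is the existence of ordinary bipartite expanders. We quote it in a form that gives an explicit constant.

\begin{theorem}[Marcus, Spielman and Srivastava {\cite[Theorem 5.5]{MSS}}]\label{thm:expanders}
For every $r\ge3$ there are arbitrarily large $r$-regular bipartite graphs $H$ with $a(H)\ge r-2\sqrt{r-1}$.
\end{theorem}

Any family of cubic bipartite expanders, which is the input in \cite{LNPR}, would serve as well, up to the value of the constant. Indeed, by Hall's theorem one can raise the degree by adding perfect matchings between the two sides, and adding edges does not decrease $a(H)$.

\section{Rigidity expanders from bipartite expanders}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
Write $G=G_d(H)$. The neighbors of $(i,j,v)$ are $r$ vertices of $B_{ji}$, together with $(j,l,v)$ and $(l,i,v)$ for each of the $d-1$ indices $l\notin\{i,j\}$. They are all distinct, so $G$ is $(r+2d-2)$-regular.

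Let $A_i$ be the set of vertices with first coordinate $i$, and let $p$ map all of $A_i$ to $q_i$. For $x:V(G)\to\Rea^d$ and $i<j$, define
\[
f_{ij}(u)=\ip{x(u)}{q_i-q_j}\qquad(u\in A_i\cup A_j).
\]
No edge lies inside a part $A_i$. Hence \eqref{eq:form} reads $x^TL(G,p)x=\sum_{i<j}Q_{ij}$, where $Q_{ij}$ is the sum of $(f_{ij}(u)-f_{ij}(u'))^2$ over the edges $\{u,u'\}$ between $A_i$ and $A_j$. We restrict $x$ by the $\binom{d+1}{2}$ linear equations
\begin{equation}\label{eq:constraints}
\sum_{u\in B_{ij}\cup B_{ji}}f_{ij}(u)=0\qquad(0\le i<j\le d).
\end{equation}

Fix $i<j$, and write $f=f_{ij}$ and $C=B_{ij}\cup B_{ji}$. Let $\rho:A_i\cup A_j\to C$ be the identity on $C$, and for $l\notin\{i,j\}$ let
\[
\rho(j,l,v)=(i,j,v),\qquad \rho(i,l,v)=(j,i,v).
\]
Each vertex of $C$ has exactly $d$ preimages under $\rho$. The edges between $A_i$ and $A_j$ are those of the copy of $H$ on $C$, and one pendant edge $\{u,\rho(u)\}$ for each $u\in(A_i\cup A_j)\setminus C$. Put $t=a(H)/d$. By \eqref{eq:poincare} and \eqref{eq:constraints},
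\begin{align*}
Q_{ij}&\ge a(H)\sum_{u\in C}f(u)^2+\sum_{u\in A_i\cup A_j}\bigl(f(u)-f(\rho(u))\bigr)^2\\
&=\sum_{u\in A_i\cup A_j}\Bigl(t\,f(\rho(u))^2+\bigl(f(u)-f(\rho(u))\bigr)^2\Bigr)
\ \ge\ \frac{t}{1+t}\sum_{u\in A_i\cup A_j}f(u)^2,
\end{align*}
where the last step uses $ty^2+(z-y)^2=\frac{t}{1+t}z^2+(1+t)\bigl(y-\frac{z}{1+t}\bigr)^2$.

Summing over all $i<j$ and applying Lemma \ref{lemma:simplex} at each vertex, we get
\[
x^TL(G,p)x\ge\frac{t}{1+t}\sum_{i=0}^d\sum_{u\in A_i}\sum_{j\ne i}\ip{x(u)}{q_i-q_j}^2\ge\frac{t}{2(1+t)}\|x\|^2
\]
for every $x$ satisfying \eqref{eq:constraints}. Therefore $a_d(G)\ge\frac{t}{2(1+t)}=\frac{a(H)}{2(a(H)+d)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r=k-2d+2\ge3$. Theorem \ref{thm:expanders} gives arbitrarily large $r$-regular bipartite graphs $H$ with $a(H)\ge3-2\sqrt2>\frac16$. By Theorem \ref{thm:construction}, the graphs $G_d(H)$ are $k$-regular and satisfy $a_d(G_d(H))\ge\frac{1}{12d+2}$.
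\end{proof}

\begin{remark}
The map $p$ sends adjacent vertices to distinct points, so the stiffness matrix is continuous at $p$. The same bound therefore holds if the supremum defining $a_d$ is restricted to injective maps, or to generic ones.
\end{remark}

\section{Rigidity expanders of degree $2d$}\label{sec:2d}

In this section we drop the edges (E1), use $d+2$ indices, and twist the edges (E2) by permutations. The resulting graph is a lift of the non-backtracking graph of $K_{d+2}$. The norm computation that leads to \eqref{eq:flow} below is a familiar one for non-backtracking matrices (compare \cite{KS}), and the weights $\alpha_i\alpha_j$ are the classical equilibrium stress of $K_{d+2}$. The permutations come from the usual decay of correlations along walks in an expander (see \cite[Section 3]{HLW}). All norms are unnormalized Euclidean norms.

\begin{lemma}\label{lemma:permutations}
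Let $d\ge2$. There are an integer $T$ and arbitrarily large finite sets $\Omega$ with permutations $\sigma_1,\ldots,\sigma_{2d+1}$ of order $T$, such that the following holds. If $m\ne m'$, and $\phi,\psi:\Omega\to\Rea$ have sum zero and satisfy $\phi\circ\sigma_m=\phi$ and $\psi\circ\sigma_{m'}=\psi$, then $|\ip{\phi}{\psi}|\le\frac1{2d}\|\phi\|\|\psi\|$.
\end{lemma}
\begin{proof}
Let $D=16d^2$ and $T=D^{2d}$. By Friedman's theorem \cite{Friedman}, there are arbitrarily large $D$-regular graphs whose adjacency matrix $A$ has norm at most $2\sqrt D=D/(2d)$ on the functions of sum zero. Let $\Omega$ be the set of walks $\omega=(\omega_1,\ldots,\omega_{2d+1})$ in such a graph. Each fiber of the map $\omega\mapsto\omega_m$ has size $T$. Let $\sigma_m$ be a permutation whose cycles are these fibers. Then $\phi(\omega)=f(\omega_m)$ and $\psi(\omega)=g(\omega_{m'})$ for some functions $f,g$ of sum zero. The claim follows since $\|\phi\|^2=T\|f\|^2$, $\|\psi\|^2=T\|g\|^2$ and $\ip{\phi}{\psi}=T\ip{f}{(A/D)^{|m-m'|}g}$.
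\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
Indices now range over $\{0,\ldots,d+1\}$. Let $q_{d+1}$ be the centroid of $q_0,\ldots,q_d$, so that any $d+1$ of the points $q_i$ are affinely independent. Put $\alpha_0=\cdots=\alpha_d=1$, $\alpha_{d+1}=-(d+1)$ and $w_{ij}=\alpha_i\alpha_j(q_i-q_j)$. Since $\sum_i\alpha_i=0$ and $\sum_i\alpha_iq_i=0$, we have $\sum_iw_{ij}=0$, that is,
\begin{equation}\label{eq:stress}
w_{jl}=\sum_{i\notin\{j,l\}}w_{ij}\qquad(j\neq l).
\end{equation}
The $d$ vectors on the right form a basis of $\Rea^d$.

Take $\Omega$ from Lemma \ref{lemma:permutations}. For $i<j$, let $\pi_{ij}=\sigma_{i+j}$ and let $\pi_{ji}$ be the identity. The graph $G$ has the vertices $(i,j,\omega)$ with $i\ne j$ and $\omega\in\Omega$. For all distinct $i,j,l$ and all $\omega$, it has an edge joining $(i,j,\pi_{ij}(\omega))$ to $(j,l,\omega)$. A vertex $(i,j,\omega)$ has one neighbor of the form $(j,l,\cdot)$ and one of the form $(l,i,\cdot)$ for each $l\notin\{i,j\}$, so $G$ is $2d$-regular. Let $p(i,j,\omega)=q_i$. For $x:V(G)\to\Rea^d$, define functions on $\Omega$ by
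\[
h_{ij}(\omega)=\ip{x(i,j,\omega)}{w_{ij}},\qquad g_{ij}=h_{ij}\circ\pi_{ij},\qquad s_j=\sum_{i\ne j}g_{ij}.
\]

It suffices to show that $a_d(G)$ is bounded away from zero for large $|\Omega|$. Suppose it is not. By the Courant--Fischer theorem, along some sequence of these graphs there are unit vectors $x$ such that $x^TL(G,p)x\to0$ and
\begin{equation}\label{eq:means}
\sum_{\omega\in\Omega}h_{ij}(\omega)=0\qquad(0\le i<j\le d).
\end{equation}
Write $\phi\approx\psi$ if $\|\phi-\psi\|\to0$ along this sequence. The edges between $(i,j,\cdot)$ and $(j,l,\cdot)$ are parallel to $w_{ij}$, so \eqref{eq:form} gives
\begin{equation}\label{eq:edge}
\ip{x(j,l,\cdot)}{w_{ij}}\approx g_{ij}\qquad(i,j,l\text{ distinct}).
\end{equation}
We will show that $h_{ij}\approx0$ for all $i\ne j$. Then $g_{ij}\approx0$, and \eqref{eq:edge} forces $\|x\|\to0$ because $\{w_{ij}\}_{i\notin\{j,l\}}$ is a fixed basis. This is a contradiction.

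Summing \eqref{eq:edge} over $i$ and using \eqref{eq:stress}, we get $h_{jl}\approx s_j-g_{lj}$. All these functions have bounded norms, so
\[
\sum_j\sum_{l\ne j}\|h_{jl}\|^2+o(1)=\sum_j\sum_{l\ne j}\|s_j-g_{lj}\|^2=(d-1)\sum_j\|s_j\|^2+\sum_j\sum_{l\ne j}\|g_{lj}\|^2.
\]
Since $\|g_{lj}\|=\|h_{lj}\|$ and $d\ge2$, it follows that $s_j\approx0$ for every $j$. Hence
\begin{equation}\label{eq:flow}
h_{jl}\approx-h_{lj}\circ\pi_{lj}\qquad\text{and}\qquad\sum_{l\ne j}h_{jl}\approx0.
\end{equation}

For $i<j$, the first relation in \eqref{eq:flow} gives $h_{ij}\approx-h_{ji}\approx h_{ij}\circ\sigma_{i+j}$. As $T$ is fixed,
\[
h_{ij}\approx\frac1T\sum_{\tau=0}^{T-1}h_{ij}\circ\sigma_{i+j}^{\tau}=c_{ij}+\phi_{ij},
\]
where $c_{ij}$ is the constant function equal to the mean of $h_{ij}$, and $\phi_{ij}$ has sum zero and is invariant under $\sigma_{i+j}$. Put $c_{ji}=-c_{ij}$ and $\phi_{ji}=-\phi_{ij}$, so that $h_{jl}\approx c_{jl}+\phi_{jl}$ for all $j\ne l$. Constants are orthogonal to functions of sum zero, so the second relation in \eqref{eq:flow} splits into $\sum_{l\ne j}c_{jl}\approx0$ and $\sum_{l\ne j}\phi_{jl}\approx0$.

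By \eqref{eq:means}, $c_{jl}=0$ whenever $j,l\le d$, and therefore also $c_{j,d+1}\approx0$ for $j\le d$. For fixed $j$, the $d+1$ numbers $j+l$ with $l\neq j$ are distinct, so Lemma \ref{lemma:permutations} gives
\[
\Bigl\|\sum_{l}\phi_{jl}\Bigr\|^2\ge\sum_{l}\|\phi_{jl}\|^2-\frac1{2d}\sum_{l\ne l'}\|\phi_{jl}\|\|\phi_{jl'}\|\ge\frac12\sum_{l}\|\phi_{jl}\|^2,
\]
where $l$ and $l'$ avoid $j$. Thus $\phi_{jl}\approx0$ as well, and $h_{jl}\approx0$ for all $j\ne l$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Following \cite{LNPR}, let $c_d(k)$ be the supremum of $\liminf_n a_d(G_n)$ over all sequences of $k$-regular graphs of increasing size. It is shown there that $c_d(2d+1)=\Omega(1/d^2)$, and noted that $c_d(k)$ is at least a positive absolute constant for $k\ge3d$. Section \ref{sec:main} improves the first bound to $c_d(2d+1)\ge1/(12d+2)$. It does not answer the question, raised in \cite{LNPR}, of whether $c_d(2d+1)$ tends to zero. Theorem \ref{thm:2d} shows that $c_d(2d)>0$ for $d\ge2$, but we have not extracted a rate from its proof.

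\begin{problem}
Determine the orders of magnitude of $c_d(2d)$ and $c_d(2d+1)$ as $d\to\infty$.
\end{problem}

Both of our constructions are tailored to a fixed configuration of points, and they give no information on typical regular graphs.

\begin{problem}
Let $d\ge2$ and $k\ge2d$. Is there an $\epsilon>0$ such that a random $k$-regular graph $G$ satisfies $a_d(G)\ge\epsilon$ with high probability?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BPS}
S.~Barik, S.~Pati and B.~K. Sarma.
The spectrum of the corona of two graphs.
\emph{SIAM J. Discrete Math.} 21 (2007), 47--56.

\bibitem{Friedman}
J.~Friedman.
A proof of Alon's second eigenvalue conjecture and related problems.
\emph{Mem. Amer. Math. Soc.} 195 (2008), no.~910.

\bibitem{HLW}
S.~Hoory, N.~Linial and A.~Wigderson.
Expander graphs and their applications.
\emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.

\bibitem{JT}
T.~Jord\'an and S.~Tanigawa.
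Rigidity of random subgraphs and eigenvalues of stiffness matrices.
\emph{SIAM J. Discrete Math.} 36 (2022), 2367--2392.

\bibitem{Kautz}
W.~H. Kautz.
Bounds on directed $(d,k)$ graphs.
In \emph{Theory of Cellular Logic Networks and Machines}, AFCRL-68-0668 Final Report, 1968, 20--28.

\bibitem{KS}
M.~Kotani and T.~Sunada.
Zeta functions of finite graphs.
\emph{J. Math. Sci. Univ. Tokyo} 7 (2000), 7--25.

\bibitem{KLM}
M.~Krivelevich, A.~Lew and P.~Michaeli.
Rigid partitions: from high connectivity to random graphs.
\emph{J. Combin. Theory Ser. B} (2025). arXiv:2311.14451.

\bibitem{LNPR0}
A.~Lew, E.~Nevo, Y.~Peled and O.~E. Raz.
On the $d$-dimensional algebraic connectivity of graphs.
\emph{Israel J. Math.} 256 (2023), 479--511. arXiv:2205.05530.

\bibitem{LNPR}
A.~Lew, E.~Nevo, Y.~Peled and O.~E. Raz.
Rigidity expander graphs.
\emph{Combinatorica} 45 (2025), article 24. Statement numbers refer to arXiv:2304.01306.

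\bibitem{MSS}
A.~W. Marcus, D.~A. Spielman and N.~Srivastava.
Interlacing families I: Bipartite Ramanujan graphs of all degrees.
\emph{Ann. of Math.} 182 (2015), 307--325.

\end{thebibliography}

\end{document}
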